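# A short proof of the full expansion of hypoelliptic heat kernels at the cut locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inahama and Taniguchi proved a full small-time expansion of hypoelliptic heat kernels when the minimizing controls form a compact Morse–Bott manifold. We give a short proof of their theorem in its full generality, treating Euclidean space and compact manifolds together. Averaging the Cameron–Martin formula over the minimizers gives an exact formula for the kernel. One entropy estimate bounds the integrand in $L^p$ for some $p>1$, and Taylor's formula then gives the expansion. The proof uses no rough paths, large deviation principle, quasi-sure analysis or previously known heat kernel asymptotics.

## 1. Introduction

### The theorem

Let $\mu$ be Wiener measure on $C_0([0,1],\mathbb R^r)$, $H$ the Cameron–Martin space and $\langle h,w\rangle$ the Wiener integral. We write $D$ for the Malliavin derivative, $D^*$ for its adjoint, $\mathbb D^{j,s}$ for the functionals with $j$ derivatives in $L^s$, and $\mathbb D^\infty=\bigcap_{j,s}\mathbb D^{j,s}$. There are two settings.

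* **(E)** $\mathcal M=\mathbb R^d$, and $\Pi$ is the orthogonal projection onto an $n$-dimensional subspace $\mathcal N$, which carries Lebesgue measure. The vector fields $V_0,\dots,V_r$ are smooth, with bounded derivatives of every order $\ge1$.
* **(M)** $\Pi:\mathcal M\to\mathcal N$ is a submersion of compact manifolds, $\dim\mathcal N=n$, and $\mathcal N$ carries a smooth positive volume. The vector fields $V_0,\dots,V_r$ on $\mathcal M$ are smooth.

For $x\in\mathcal M$ and $h\in H$ consider
$$dX^\varepsilon=\varepsilon\sum_{i=1}^rV_i(X^\varepsilon)\circ dw^i+\varepsilon^2V_0(X^\varepsilon)\,dt,\qquad d\phi=\sum_{i=1}^rV_i(\phi)\,dh^i,\qquad X^\varepsilon_0=\phi_0=x.$$
Put $Y^\varepsilon=\Pi X_1^\varepsilon$ and $\psi(h)=\Pi\phi_1(h)$. Fix $a\in\mathcal N$ with $a\ne\Pi x$, and let
$$d_a=\inf\{\|h\|:\psi(h)=a\},\qquad K=\{h:\psi(h)=a,\ \|h\|=d_a\}.$$
Let $\Sigma_1=\{V_1,\dots,V_r\}$ and $\Sigma_{j+1}=\{[V_i,U]:0\le i\le r,\ U\in\Sigma_j\}$. The hypotheses are as follows.

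* **(A)** Either $\bigcup_j\Sigma_j$ spans $T_x\mathcal M$ at $x$, or its image under $\Pi_*$ spans $T_{\Pi y}\mathcal N$ at every $y\in\mathcal M$. In setting (E) the second alternative must be uniform: for some $j_0$, the sum $\sum_{j\le j_0}\sum_{U\in\Sigma_j}(\xi\cdot\Pi U(y))^2$ is bounded away from $0$ over all $y$ and all unit vectors $\xi\in\mathcal N$.
* **(B1)** $K\neq\emptyset$, and $\psi'(k):H\to T_a\mathcal N$ is onto for every $k\in K$.
* **(B2)** $K$ is a compact smooth embedded submanifold of $H$, of finite dimension $m\ge0$.
* **(B3)** At each $k\in K$, the Hessian of the restriction of $\frac12\|\cdot\|^2$ to $\psi^{-1}(a)$ is positive on the nonzero vectors of $\ker\psi'(k)\cap(T_kK)^\perp$.
* **(C1)** $G^\varepsilon\in\mathbb D^\infty$, and $G^\varepsilon(w+k/\varepsilon)\sim\sum_{j\ge0}\varepsilon^j\Gamma_j(w;k)$ in $\mathbb D^\infty$, uniformly in $k\in K$. The coefficients are continuous in $k$, and $\Gamma_0=\Gamma_0(k)$ is deterministic.
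* **(C2)** $\Gamma_j(-w;k)=(-1)^j\Gamma_j(w;k)$.

The symbol $\mathbb E[\Psi\,\delta_a(Y^\varepsilon)]$ denotes the value at $a$ of the smooth density of $Y^\varepsilon$ under the signed measure $\Psi\mu$. For $\Psi=1$ and $\Pi=\mathrm{id}$ it is the heat kernel of $\frac12\sum_{i\ge1}V_i^2+V_0$ at time $\varepsilon^2$.

**Theorem 1** (Inahama–Taniguchi [IT, Theorems 2.2 and 2.5]). *In either setting assume (A), (B1)–(B3) and (C1). Then, as $\varepsilon\downarrow0$,*
$$\mathbb E[G^\varepsilon\delta_a(Y^\varepsilon)]\sim e^{-d_a^2/2\varepsilon^2}\,\varepsilon^{-(n+m)}\,(c_0+c_1\varepsilon+c_2\varepsilon^2+\cdots).$$
*Under (C2), $c_j=0$ for odd $j$. If $\Gamma_0$ is nonnegative and not identically zero on $K$, then $c_0>0$.*

### Earlier proofs

Off the cut locus the expansion goes back to Bismut [Bi], Watanabe [Wa] and Ben Arous [BA]. For a manifold of minimizers in Euclidean space it was obtained, under other hypotheses, by Takanobu–Watanabe [TW] and Kusuoka–Stroock [KS2]. Each used a generalized Malliavin calculus. The only proof of the full statement known to me is in Sections 3–8 of the 74-page paper [IT]. It combines the method of [TW] with rough paths and the large deviation theorem of [In].

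Shorter arguments exist in special cases. They follow Molchanov [Mo] and glue together expansions that are valid off the cut locus. In this way Barilari, Boscain and Neel [BBN] obtain the leading term, and Ludewig [Lu] obtains the full expansion for Laplace type operators on compact Riemannian manifolds. Neel and Sacchelli [NS] obtain it for sub-Laplacians, and also go beyond the Morse–Bott case.

These results do not give Theorem 1. The closest one, [NS], concerns $G^\varepsilon=1$ and $\Pi=\mathrm{id}$. It needs the strong Hörmander condition and minimizers with no abnormal subsegment. It also takes Ben Arous's expansion and Léandre's logarithmic asymptotics as input.

### What is new

The contribution of this paper is the proof. It never restricts Wiener space to a neighbourhood of the minimizers, which removes most of the apparatus of [IT].

| In [IT] | Here |
|---|---|
| Large deviations for pinned measures on rough path space; quasi-sure analysis | Not needed |
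| Hamiltonian regularity of minimizers; second fundamental form; delta function along $K$; asymptotic partition of unity | One explicit weight (§3–4) |
| Rough Taylor estimates; three exponential integrability lemmas | One entropy estimate (§5) |
| Localized pullback and expansion theorems for Watanabe distributions | Ordinary integration by parts (§6) |
| Separate argument for manifolds | Not needed |

Several devices are borrowed. Dividing by an average of likelihood ratios is a method of Siegmund and Yakir for maxima of random fields [SY, NSY]. Bounding exponential moments by means of a drift is the method of Boué and Dupuis [BD], which I use in the entropy form of Föllmer and Lehec [Fö, Le]. The Lagrange multiplier tilt, the endpoint cutoff and Fourier inversion are classical in this subject [Bi, Wa, BA].

## 2. Setting and standard facts

**One setting for both cases.** In case (M), choose embeddings $\jmath:\mathcal N\to\mathbb R^{\bar n}$ and $\iota$ of $\mathcal M$ into a Euclidean space. Embed $\mathcal M$ by $(\jmath\circ\Pi,\iota)$ and extend the $V_i$ with compact support. In case (E), identify $\mathcal N$ with $\mathbb R^{\bar n}$, where $\bar n=n$. In both cases the equations now live in some $\mathbb R^d$, the map $\Pi:\mathbb R^d\to\mathbb R^{\bar n}$ is linear, and $Y^\varepsilon$ and $\psi$ take values in $\mathcal N$.

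Translate so that $a=0$, and put $T=T_0\mathcal N\subset\mathbb R^{\bar n}$. Orthogonal projection onto $T$ is a chart of $\mathcal N$ near $0$. Multiply the volume by a constant so that its density in this chart is $1$ at $0$.

Write $V=(V_1,\dots,V_r)$, and let $b=V_0+\frac12\sum_{i\ge1}(\nabla V_i)V_i$ be the Itô drift. It has at most linear growth.

**Conventions.** Positive constants $c,C$, and all statements of boundedness, are uniform in $k\in K$ and small $\varepsilon$. The constants and the threshold for $\varepsilon$ may depend on the order of the moment, derivative or expansion in question. Put $L^{\infty-}=\bigcap_{s<\infty}L^s$.

An expansion $U\sim\sum\varepsilon^jU_j$ in $L^{\infty-}$ or $\mathbb D^\infty$ means that, in each defining norm, the $U_j$ are bounded and $U-\sum_{j<N}\varepsilon^jU_j=O(\varepsilon^N)$ for all $N$. The expansion *has parity* if $U_j(-w)=(-1)^jU_j(w)$.

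Besides textbook Gaussian, Itô and Malliavin calculus [IW], we use four facts. None involves (B1)–(B3). The first three are also quoted as background in [IT].

**(F1) The skeleton** [Bi, Ch. 1]. The map $\psi$ is smooth. On bounded subsets of $H$ it is weakly continuous, each of its derivatives is bounded, and $h\mapsto\phi(h)$ is Lipschitz into the supremum norm.

**(F2) Stochastic Taylor expansion** [Wa, TW]. For $k\in H$, the process $X=X^\varepsilon(w+k/\varepsilon)$ solves
$$dX=V(X)(dk+\varepsilon\,dw)+\varepsilon^2b(X)\,dt,\qquad X_0=x.\tag{1}$$
Uniformly for $k$ in bounded sets, $\Pi X_1\sim\psi(k)+\sum_{j\ge1}\varepsilon^jg_j$ in $\mathbb D^\infty$, with parity. The coefficient $g_j$ lies in the sum of the Wiener chaoses of order at most $j$. Moreover $g_1=\Pi\zeta_1$, where
$$d\zeta=\sum_i\nabla V_i(\phi(k))\,\zeta\,dk^i+V(\phi(k))\,dw,\qquad\zeta_0=0.\tag{2}$$
Equivalently, $\xi\cdot g_1=\langle\psi'(k)^*\xi,w\rangle$ for all $\xi$.

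**(F3) Hypoellipticity** ([KS1, Theorem 2.17 and §5]; see also [Ta]). The Malliavin matrix of $Y^\varepsilon/\varepsilon$ has range in $T_{Y^\varepsilon}\mathcal N$. Let $\lambda^\varepsilon$ be its least eigenvalue on that space, that is, its $n$-th largest eigenvalue. Under (A), $\|1/\lambda^\varepsilon\|_{L^s}\le C\varepsilon^{-C}$ for each $s<\infty$. In particular, by Malliavin's theorem, $\Psi\mapsto\mathbb E[\Psi\delta_0(Y^\varepsilon)]$ is well defined and continuous on $\mathbb D^\infty$.

**(F4) Föllmer's drift** ([Fö]; [Le, Theorem 2]). Let $\nu\ll\mu$ be a probability measure. There is an adapted process $u$, with paths in $H$ $\nu$-almost surely, such that $B=w-u$ is a Brownian motion under $\nu$ and
$$\mathbb E_\nu\log\frac{d\nu}{d\mu}=\tfrac12\,\mathbb E_\nu\|u\|^2.$$
This is a short consequence of martingale representation and Girsanov's theorem.

**Lagrange multipliers.** By (B1), for each $k\in K$ there is a unique $q_k\in T$ with $k=\psi'(k)^*q_k$. It equals $(\psi'(k)\psi'(k)^*|_T)^{-1}\psi'(k)k$, so it is smooth in $k$. By (F2),
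$$q_k\cdot g_1=\langle k,w\rangle.\tag{3}$$
The Lagrangian
$$\mathcal L_k(h)=\tfrac12\|h\|^2-\tfrac12d_a^2-q_k\cdot\psi(h)$$
vanishes at $k$ together with its first derivative. On $\psi^{-1}(0)$ it differs from $\frac12\|h\|^2$ by a constant. So (B3) says that
$$\|\theta\|^2>q_k\cdot\psi''(k)(\theta,\theta)\qquad\text{for }0\ne\theta\in\ker\psi'(k)\cap(T_kK)^\perp.\tag{4}$$

## 3. An exact formula

Give $K$ the metric induced by $H$ and its volume, which is counting measure if $m=0$. For $k\in K$ define
$$F=\varepsilon^{-1}Y^\varepsilon(w+k/\varepsilon),\qquad G=G^\varepsilon(w+k/\varepsilon),\qquad Q=\varepsilon^{-1}\big(q_k\cdot F-\langle k,w\rangle\big),$$
$$Z=\varepsilon^{-m}\int_Ke^{\langle v,w\rangle-\|v\|^2/2}\,dl\quad\text{with }v=\frac{l-k}{\varepsilon},\qquad\qquad S=Q-\log Z.$$
Fix an even smooth function $\chi:\mathbb R^{\bar n}\to[0,1]$ with $\chi(0)=1$ and support in $\{|y|<\frac12\}$. Put
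$$f_{\varepsilon,k}(\xi)=\mathbb E\big[G\,\chi(F)\,e^{S+i\xi\cdot F}\big],\qquad\xi\in T.$$

**Proposition 2.** *For small $\varepsilon$,*
$$\mathbb E[G^\varepsilon\delta_0(Y^\varepsilon)]=e^{-d_a^2/2\varepsilon^2}\,\varepsilon^{-(n+m)}\,(2\pi)^{-n}\int_K\int_Tf_{\varepsilon,k}(\xi)\,d\xi\,dk.$$
*The inner integral is continuous in $k$.*

*Proof.* Consider the weights
$$\omega_k(w)=e^{\langle k,w\rangle/\varepsilon}\Big/\int_Ke^{\langle l,w\rangle/\varepsilon}\,dl.$$
The denominator is in $\mathbb D^\infty$, and it has all negative moments by Jensen's inequality. So $k\mapsto\omega_k$ is continuous into $\mathbb D^\infty$. Since $\int_K\omega_k\,dk=1$,
$$\mathbb E[G^\varepsilon\delta_0(Y^\varepsilon)]=\int_K\mathbb E[G^\varepsilon\omega_k\,\delta_0(Y^\varepsilon)]\,dk.$$
The function $\chi(y/\varepsilon)e^{q_k\cdot y/\varepsilon^2}$ on $\mathcal N$ equals $1$ at $0$, and for small $\varepsilon$ it is supported in our chart. Fourier inversion in that chart gives
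$$\mathbb E[G^\varepsilon\omega_k\,\delta_0(Y^\varepsilon)]=(2\pi\varepsilon)^{-n}\int_T\mathbb E\Big[G^\varepsilon\omega_k\,\chi(Y^\varepsilon/\varepsilon)\,e^{q_k\cdot Y^\varepsilon/\varepsilon^2+i\xi\cdot Y^\varepsilon/\varepsilon}\Big]\,d\xi.$$
Now shift $w$ by $k/\varepsilon$. The Cameron–Martin factor is $e^{-\langle k,w\rangle/\varepsilon-d_a^2/2\varepsilon^2}$. Since $K$ lies on a sphere centred at $0$, we have $\langle l-k,k\rangle=-\frac12\|l-k\|^2$. Hence $\omega_k(w+k/\varepsilon)=\varepsilon^{-m}/Z$, and the formula follows. ∎

It remains to expand $\int_Tf_{\varepsilon,k}\,d\xi$ uniformly in $k$.

## 4. The normalizing factor

The Gaussian field $l\mapsto\langle l,w\rangle$ is smooth as a map from $K$ to $L^2(\mu)$. By Sobolev embedding on $K$ it has a smooth version, and by Fernique's theorem its $C^j$ norms have Gaussian tails. Because $K$ is compact and embedded, the $C^1$ norm controls the Lipschitz constant for $\|\cdot\|$. Thus
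$$L=L(w)=1+\sup_{l\ne l'\in K}\frac{|\langle l-l',w\rangle|}{\|l-l'\|}$$
has Gaussian tails. Also, the volume of $\{l\in K:\|l-k\|\le t\}$ is at most $Ct^m$ for all $t>0$, and at least $ct^m$ for $t\le1$.

**Lemma 3.** *We have $Z\ge ce^{-L}$. The family $\log Z$ is bounded in $\mathbb D^\infty$ and has an expansion in $L^{\infty-}$ with parity. Its leading term is $\frac m2\log2\pi+\frac12|\beta|^2$, where $\beta=(\langle\theta_i,w\rangle)_{i\le m}$ for an orthonormal basis $(\theta_i)$ of $T_kK$.*

*Proof.* **Bounds.** The volume bound gives $\varepsilon^{-m}\int_K\|v\|^je^{-\|v\|^2/4}\,dl\le C$ for each $j$. We have $|\langle v,w\rangle|\le L\|v\|\le L^2+\|v\|^2/4$, so $Z\le Ce^{L^2}$. Integrating only over $\|v\|\le1$ gives $Z\ge ce^{-L}$. Hence $|\log Z|\le CL^2$.

Where $\|v\|>8L$, the exponent in $Z$ is at most $-L-\|v\|^2/4$. Splitting the integral at $\|v\|=8L$ therefore gives
$$\varepsilon^{-m}\int_K\|v\|^je^{\langle v,w\rangle-\|v\|^2/2}\,dl\le(8L)^jZ+Ce^{-L}\le CL^jZ.\tag{5}$$
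The left side dominates $\|D^jZ\|$. Hence $\|D^j\log Z\|\le CL^j$ for $j\ge1$, and $\log Z$ is bounded in $\mathbb D^\infty$.

**Expansion.** This is Laplace's method on $K$. Fix $N\ge1$ and put $\Lambda=L+\|\langle\cdot,w\rangle\|_{C^{N+1}(K)}$. Suppose first that $\Lambda\le\varepsilon^{-1/5}$. By (5), the part of $K$ outside the geodesic ball of radius $\varepsilon^{3/4}$ about $k$ contributes at most $C\varepsilon^{j/20}Z$ to $Z$, for every $j$.

In the ball use normal coordinates $l=l(z)$, with $dl=e^{\gamma(z)}dz$, and set $z=\varepsilon y$. Its contribution is $\int_{|y|\le\varepsilon^{-1/4}}e^{\Phi}dy$, where by Taylor's formula
$$\begin{aligned}\Phi&=\varepsilon^{-1}\langle l(\varepsilon y)-k,w\rangle-\tfrac12\varepsilon^{-2}\|l(\varepsilon y)-k\|^2+\gamma(\varepsilon y)\\&=\tfrac12|\beta|^2-\tfrac12|y-\beta|^2+\sum_{0<j<N}\varepsilon^jP_j(y)+O\big(\varepsilon^N(\Lambda+|y|)^{N+2}\big).\end{aligned}$$
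The $P_j$ are polynomials with $|P_j(y)|\le C(\Lambda+|y|)^{j+2}$.

Since $\varepsilon(\Lambda+|y|)^3\le8\varepsilon^{1/4}$, we may expand the exponential of the terms containing $\varepsilon$. Since $|\beta|\le\varepsilon^{-1/5}$, the resulting Gaussian integrals may be extended to $\mathbb R^m$ with error $O(\varepsilon^\infty)$. This gives
$$Z=(2\pi)^{m/2}e^{|\beta|^2/2}\Big(1+\sum_{0<j<N}\varepsilon^j\alpha_j+O(\varepsilon^N\Lambda^{3N})\Big),\qquad|\alpha_j|\le C\Lambda^{3j}.$$
Take logarithms and expand, using $\varepsilon\Lambda^3\le\varepsilon^{2/5}$.

The coefficients are defined for all $w$ and, like $\log Z$, are bounded by constants times powers of $\Lambda$. So the event $\Lambda>\varepsilon^{-1/5}$, which has probability $O(\varepsilon^\infty)$, does not affect the expansion in $L^{\infty-}$. Parity holds because $\Phi$ is invariant under $(\varepsilon,y,w)\mapsto(-\varepsilon,-y,-w)$. ∎

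By (F2) and (3), $F\sim\sum\varepsilon^jg_{j+1}$ and $Q\sim\sum\varepsilon^jq_k\cdot g_{j+2}$. With (C1) and Lemma 3 we conclude:
$$F,\ G,\ S\ \text{ are bounded in }\mathbb D^\infty\text{ and have expansions in }L^{\infty-}.\tag{6}$$
The expansions of $\varepsilon F$ and $S$ have parity. The leading terms of $F$ and $S$ are
$$F_0=g_1,\qquad S_0=q_k\cdot g_2-\tfrac12|\beta|^2-\tfrac m2\log2\pi.$$

## 5. The main estimate

**Proposition 4.** *There is $p>1$ such that $W=e^S\mathbf 1_{\{|F|<1\}}$ is bounded in $L^p$.*

A drift $u$ costs entropy $\frac12\|u\|^2$. We shall show that it raises $S$ by at most $(\frac12-c_*)\|u\|^2$, up to terms linear in $\|u\|$. This needs one deterministic lemma and one Gronwall estimate. Put $R=4d_a$.

**Lemma 5.** *There are $c_*\in(0,\frac14]$ and $C$ such that, for $k\in K$ and $\|h-k\|\le R$,*
$$\mathcal L_k(h)\ge c_*\operatorname{dist}(h,K)^2-C\,|\psi(h)|\,\|h-k\|.$$

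*Proof.* Let $\bar k$ be a point of $K$ nearest to $h$. Then $\|h-\bar k\|\le\|h-k\|$ and $|q_k-q_{\bar k}|\le C\|h-k\|$. So it suffices to treat $k=\bar k$.

Suppose the inequality fails for all constants. Then there are $h_j$ and $k_j\in K$ with $t_j=\|h_j-k_j\|=\operatorname{dist}(h_j,K)\in(0,R]$ and
$$\mathcal L_{k_j}(h_j)+j\,|\psi(h_j)|\,t_j<t_j^2/j.\tag{7}$$
With $\theta_j=(h_j-k_j)/t_j$, Taylor's formula gives
$$\mathcal L_{k_j}(h_j)=\tfrac12t_j^2\big(1-q_{k_j}\cdot\psi''(k_j)(\theta_j,\theta_j)\big)+O(t_j^3).\tag{8}$$
From (7) and (8), $|\psi(h_j)|\le Ct_j/j$. Then (7) gives $\limsup\|h_j\|\le d_a$.

Pass to a subsequence with weak limits $h_j\rightharpoonup k$ and $\theta_j\rightharpoonup\theta$. By (F1), $\psi(k)=0$, so $\|k\|\ge d_a$. Hence $k\in K$ and $h_j\to k$ in norm. It follows that $t_j\to0$ and $k_j\to k$.

We have $\theta_j\perp T_{k_j}K$ and $\psi'(k_j)\theta_j=\psi(h_j)/t_j+O(t_j)\to0$. Therefore $\theta\in\ker\psi'(k)\cap(T_kK)^\perp$.

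The map $\theta\mapsto\psi''(k)(\theta,\theta)$ is weakly continuous on the unit ball, because by (F1) it is the uniform limit of $t^{-2}(\psi(k+t\theta)+\psi(k-t\theta))$ as $t\to0$. So (7) and (8) give
$$q_k\cdot\psi''(k)(\theta,\theta)\ge1\ge\|\theta\|^2.$$
In particular $\theta\ne0$, and this contradicts (4). ∎

**Lemma 6.** *Let $B$ be a Brownian motion on a filtered probability space, $k\in K$, and $h$ an adapted process with $\|h-k\|\le R$. Let $X$ solve (1) with $(h,B)$ in place of $(k,w)$, and let $\zeta$ solve (2) with $B$ in place of $w$. Put $\eta=(X-\phi(h))/\varepsilon$. Then, with $C$ independent of $h$,*
$$\mathbb E|\eta_1|^2\le C,\qquad\mathbb E|\eta_1-\zeta_1|\le C\big(\varepsilon+(\mathbb E\|h-k\|^2)^{1/2}\big).$$

*Proof.* Write $\eta_t^*=\sup_{s\le t}|\eta_s|$, and similarly for other processes. The matrices $A_i=\int_0^1\nabla V_i(\phi(h)+s\varepsilon\eta)\,ds$ are bounded, and
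$$d\eta=\sum_iA_i\eta\,dh^i+V(X)\,dB+\varepsilon b(X)\,dt.$$
The total variation of $h$ is at most $d_a+R$, and $|V(X)|+|b(X)|\le C(1+|\eta|)$. Gronwall's lemma applied pathwise, followed by Doob's inequality, gives $\mathbb E(\eta^*_t)^2\le C\int_0^t(1+\mathbb E(\eta^*_s)^2)\,ds$. After the usual stopping, Gronwall's lemma yields $\mathbb E(\eta_1^*)^2\le C$.

Next,
$$\begin{aligned}d(\eta-\zeta)={}&\sum_i\nabla V_i(\phi(k))(\eta-\zeta)\,dk^i+\sum_i\big(A_i-\nabla V_i(\phi(k))\big)\eta\,dk^i\\&+\sum_iA_i\eta\,d(h-k)^i+\varepsilon b(X)\,dt+dM,\end{aligned}$$
where $M=\int(V(X)-V(\phi(k)))\,dB$. Put $\Delta=\varepsilon(1+\eta_1^*)+\|h-k\|$. By (F1), each of $|A_i-\nabla V_i(\phi(k))|$, $|V(X)-V(\phi(k))|$ and $\varepsilon|b(X)|$ is at most $C\Delta$. Pathwise Gronwall gives
$$|\eta_1-\zeta_1|\le C\big(\Delta(1+\eta_1^*)+M_1^*\big).$$
By the Cauchy–Schwarz and Doob inequalities, the right side has mean at most $C\|\Delta\|_{L^2}$. ∎

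*Proof of Proposition 4.* Take $p=1+c_*$. We may assume $\mathbb EW^p>0$. For fixed $\varepsilon$ we have $W\le C_\varepsilon e^{|\langle k,w\rangle|/\varepsilon+L}$, so $W$ has all moments. Hence $\nu=W^p\mu/\mathbb EW^p$ is a probability measure of finite entropy, and $|F|<1$ holds $\nu$-almost surely. Write $w=B+u$ as in (F4), and put $U=(\mathbb E_\nu\|u\|^2)^{1/2}<\infty$. Then (F4) reads
$$\log\mathbb EW^p=p\,\mathbb E_\nu S-\tfrac12U^2.\tag{9}$$
Stochastic integrals are unchanged by an absolutely continuous change of measure. So under $\nu$ we may substitute $dw=dB+du$ in (1) and in Wiener integrals. Put
$$h=k+\varepsilon u,\qquad\rho=\operatorname{dist}(h,K)/\varepsilon\le\|u\|.$$
The letter $\mathcal R$ will denote any random variable with $\mathbb E_\nu|\mathcal R|\le C(1+U)$. For example, the product of $1+\|u\|$ with a variable bounded in $L^2(\nu)$, such as $L(B)$, is of this kind.

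**Step 1: the term $\log Z$.** The exponent in $Z$ equals
$$\langle v,B\rangle+\tfrac12\|u\|^2-\tfrac12\|u-v\|^2,\qquad\text{where }u-v=(h-l)/\varepsilon.$$
Integrate only over those $l$ within distance $\varepsilon$ of a point of $K$ nearest to $h$. This set has volume at least $c\varepsilon^m$. On it $\|u-v\|\le\rho+1$ and $\|v\|\le2\|u\|+1$. Therefore
$$-\log Z\le\tfrac12\rho^2-\tfrac12\|u\|^2+\mathcal R.\tag{10}$$

**Step 2: the event $\varepsilon\|u\|\ge R$.** Here $1/\varepsilon\le\|u\|/(4d_a)$. Since $|F|<1$,
$$Q\le\varepsilon^{-1}\big(|q_k|+|\langle k,B\rangle|+d_a\|u\|\big)\le\tfrac14\|u\|^2+\mathcal R.$$
By (10) and $\rho\le\|u\|$, we get $S\le\frac14\|u\|^2+\mathcal R$ on this event.

**Step 3: the event $\varepsilon\|u\|<R$.** Stop $u$ when $\varepsilon^2\int_0^t|\dot u|^2$ reaches $R^2$, and apply Lemma 6 with the stopped drift. On our event the stopping changes nothing, so pathwise uniqueness gives
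$$F=\psi(h)/\varepsilon+\Pi\eta_1.$$
By (3), $q_k\cdot\Pi\zeta_1=\langle k,B\rangle$. Also $\frac12\|h\|^2-\frac12d_a^2=\varepsilon\langle k,u\rangle+\frac12\varepsilon^2\|u\|^2$. Substituting these three identities in the definition of $Q$ gives
$$Q=\tfrac12\|u\|^2-\varepsilon^{-2}\mathcal L_k(h)+\varepsilon^{-1}q_k\cdot\Pi(\eta_1-\zeta_1).$$
The last term is an $\mathcal R$ by Lemma 6. Since $|\psi(h)|/\varepsilon\le1+|\Pi\eta_1|$, Lemmas 5 and 6 give
$$-\varepsilon^{-2}\mathcal L_k(h)\le-c_*\rho^2+C(1+|\eta_1|)\|u\|=-c_*\rho^2+\mathcal R.$$
Adding (10), the terms $\frac12\|u\|^2$ cancel. We get $S\le(\frac12-c_*)\rho^2+\mathcal R$ on this event.

**Conclusion.** Since $c_*\le\frac14$ and $\rho\le\|u\|$, we have $S\le(\frac12-c_*)\|u\|^2+\mathcal R$ on both events. Since $p(\frac12-c_*)-\frac12\le-\frac12c_*$, identity (9) gives
$$\log\mathbb EW^p\le-\tfrac12c_*U^2+C(1+U)\le C.\qquad∎$$

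## 6. Decay in the Fourier variable

Let $\lambda=\lambda^\varepsilon(w+k/\varepsilon)$. This is the $n$-th largest eigenvalue of the Malliavin matrix $\sigma$ of $F$.

**Lemma 7.** *The family $1/\lambda$ is bounded in $L^{\infty-}$.*

*Proof.* Let $X$ solve (1) and let $J$ be its Jacobian with respect to $x$. Then
$$\sigma=\int_0^1\big(\Pi J_1J_t^{-1}V(X_t)\big)\big(\Pi J_1J_t^{-1}V(X_t)\big)^*dt.$$
The triple $\Xi=(X,J,J^{-1})$ solves an equation of the form (1) with smooth coefficients. Its solution $\Xi^0$ for $\varepsilon=0$ stays in a fixed compact set and gives $\sigma=\psi'(k)\psi'(k)^*$. This matrix has rank $n$ by (B1). By compactness of $K$ there are $c,\varrho>0$ such that $\lambda\ge c$ outside the event
$$\Omega=\{\sup\nolimits_t|\Xi_t-\Xi_t^0|\ge\varrho\}.$$

Stop $\Xi$ when $|\Xi-\Xi^0|$ reaches $\varrho$. Until then the coefficients are bounded and Lipschitz. By Gronwall's lemma, $\varrho\le C(\varepsilon^2+\varepsilon M_1^*)$ on $\Omega$, where $M$ is an Itô integral with bounded integrand. The exponential martingale inequality gives $\mu(\Omega)\le Ce^{-\kappa/\varepsilon^2}$ for some $\kappa>0$.

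Now undo the shift and use Hölder's inequality and (F3):
$$\mathbb E\lambda^{-2s}=\mathbb E\big[(\lambda^\varepsilon)^{-2s}e^{\langle k,w\rangle/\varepsilon-d_a^2/2\varepsilon^2}\big]\le C\varepsilon^{-C}e^{\kappa/2\varepsilon^2}.$$
Here we used that the exponential has $L^t$ norm $e^{(t-1)d_a^2/2\varepsilon^2}$, with $t=1+\kappa/d_a^2$. Hence
$$\mathbb E\lambda^{-s}\le c^{-s}+\big(\mu(\Omega)\,\mathbb E\lambda^{-2s}\big)^{1/2}\le C.\qquad∎$$

**Lemma 8.** *For every $j$, $|f_{\varepsilon,k}(\xi)|\le C(1+|\xi|)^{-j}$.*

*Proof.* Put $\mathcal A=G\chi(F)e^S$. For fixed $\varepsilon$ it lies in $\mathbb D^\infty$, being the product of $G$, $\chi(F)e^{q_k\cdot F/\varepsilon}$, $e^{-\langle k,w\rangle/\varepsilon}$ and $1/Z$. By the chain rule, $\|D^j\mathcal A\|$ is at most $W$ times a polynomial in $|G|$ and the norms of the derivatives of $F,G,S$. By (6) and Proposition 4, $\mathcal A$ is bounded in $\mathbb D^{j,s}$ for all $j$ and all $1<s<p$.

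Let $0\neq\xi\in T$ and $\hat F=\xi\cdot F/|\xi|$. Suppose $|F|\le1$ and $\varepsilon$ is small. Then $T_{\varepsilon F}\mathcal N$ is close to $T$, so the projection of $\xi/|\xi|$ onto it has squared length at least $\frac12$. Thus $\|D\hat F\|^2\ge\lambda/2$.

Choose a smooth $\tilde\chi:\mathbb R^{\bar n}\to[0,1]$ equal to $0$ on $\{|y|\le\frac12\}$ and to $1$ on $\{|y|\ge1\}$. Put
$$\mathsf v=\frac{D\hat F}{\|D\hat F\|^2+\tilde\chi(F)},\qquad\mathcal T\Psi=D^*(\Psi\mathsf v)=\Psi D^*\mathsf v-\langle D\Psi,\mathsf v\rangle.$$
The denominator is at least $\min(\lambda/2,1)$. By Lemma 7, $\mathsf v$ and $D^*\mathsf v$ are bounded in $\mathbb D^\infty$, uniformly in $\xi$. Hence each $\mathcal T^j\mathcal A$ is bounded in $L^1$.

By locality of $D$, each $\mathcal T^j\mathcal A$ vanishes where $|F|>\frac12$. Elsewhere $\langle\mathsf v,D\hat F\rangle=1$. Integrating by parts $j$ times gives
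$$(i|\xi|)^jf_{\varepsilon,k}(\xi)=\mathbb E\big[(\mathcal T^j\mathcal A)\,e^{i\xi\cdot F}\big]=O(1).\qquad∎$$

## 7. Proof of Theorem 1

**Expansion for fixed $\xi$.** Put $W_0=e^{S_0}\mathbf 1_{\{|F_0|<1\}}$. For each $k$, $(F,S)\to(F_0,S_0)$ almost surely along some sequence $\varepsilon\to0$. By Fatou's lemma and Proposition 4, $W_0$ is bounded in $L^p$.

Let $\Theta(y,t)=\chi(y)e^{t+i\xi\cdot y}$ and $\Delta=(F-F_0,S-S_0)$. We have $|\nabla^j\Theta(y,t)|\le C(1+|\xi|)^je^t\mathbf 1_{\{|y|<1/2\}}$. It follows that
$$\Big|\Theta(F,S)-\sum_{j<N}\frac1{j!}\nabla^j\Theta(F_0,S_0)\Delta^{\otimes j}\Big|\le C(1+|\xi|)^N(W+W_0)\,|\Delta|^N.$$
Indeed, for $|\Delta|\le\frac12$ this is Taylor's formula, and for $|\Delta|>\frac12$ each term on the left obeys the bound separately.

Multiply by $G$, insert the expansions (6), and take expectations. Since $\Delta=O(\varepsilon)$ in $L^{\infty-}$, Hölder's inequality gives, for every $N$,
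$$f_{\varepsilon,k}(\xi)=\sum_{j<N}\varepsilon^ja_j(k,\xi)+O\big(\varepsilon^N(1+|\xi|)^N\big).\tag{11}$$
Here $a_j$ is the expectation of the coefficient of $\varepsilon^j$ in the formal expansion of $G\,\Theta(F,S)$. In particular $|a_j|\le C(1+|\xi|)^j$.

**Integration in $\xi$.** Each $a_j$ decays faster than any power of $|\xi|$, uniformly in $k$. To see this, assume it for $a_0,\dots,a_{j-1}$. By (11),
$$|a_j|\le\varepsilon^{-j}\Big(|f_{\varepsilon,k}|+\sum_{i<j}|a_i|\Big)+C\varepsilon(1+|\xi|)^{j+1}.$$
For large $|\xi|$ choose $\varepsilon=|\xi|^{-s}$, with $s$ as large as we like, and apply Lemma 8. This proves the claim by induction.

Integrate (11) over $|\xi|\le\varepsilon^{-1/2}$. On the rest of $T$, the integrals of $|f_{\varepsilon,k}|$ and of the $|a_j|$ are $O(\varepsilon^\infty)$. Therefore
$$\int_Tf_{\varepsilon,k}\,d\xi=\sum_{j<N}\varepsilon^j\int_Ta_j(k,\xi)\,d\xi+O\big(\varepsilon^{(N-n)/2}\big).$$
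As $N$ is arbitrary, this is a full asymptotic expansion, uniform in $k$. Its coefficients are continuous in $k$, being successive uniform limits of continuous functions. Proposition 2 now gives the expansion in Theorem 1, with
$$c_j=(2\pi)^{-n}\int_K\int_Ta_j(k,\xi)\,d\xi\,dk.$$

**Odd terms.** Under (C2), the substitution $(\varepsilon,w)\mapsto(-\varepsilon,-w)$ fixes the formal series of $G$ and $S$, and changes the sign of that of $F$. Both $\chi$ and $\mu$ are even. Hence $a_j(k,-\xi)=(-1)^ja_j(k,\xi)$, and $c_j=0$ for odd $j$.

**The leading term.** We have $a_0=\Gamma_0(k)\,\mathbb E[\chi(g_1)e^{S_0+i\xi\cdot g_1}]$. The expectation is integrable in $\xi$, by the case $G^\varepsilon=1$. So $g_1$ has a continuous density $\varphi_k$ on $T$ under the measure $\chi(g_1)e^{S_0}\mu$, and
$$c_0=\int_K\Gamma_0(k)\,\varphi_k(0)\,dk.$$
By (B1), $g_1$ is a nondegenerate Gaussian vector in $T$ under $\mu$. Call its density $\gamma_k$. The conditional Jensen inequality gives
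$$\varphi_k(y)\ge\chi(y)\,\gamma_k(y)\,\exp\mathbb E[S_0\mid g_1=y].$$
The conditional expectation is a polynomial in $y$, because $S_0$ lies in the sum of the chaoses of order at most two. Both sides are thus continuous, and $\varphi_k(0)>0$. This proves the last assertion of Theorem 1. ∎

**Remark.** The proof uses slightly less than was assumed. Hypothesis (A) enters only through (F3), where bounds of the form $e^{o(\varepsilon^{-2})}$ would suffice. The shifted weight $G$ need only be bounded in $\mathbb D^\infty$ and have an expansion in $L^{\infty-}$.
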